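\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Matchings and Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Skorokhod Embedding Problem has a barrier solution in every phase space. Let $Y$ be a quasi-left-continuous strong Markov process and $\nu$ a law that can be embedded in $Y$ with $\sigma$-finite occupation measure. Let $X$ be any optional process that is upper semicontinuous along stopping times. It need be neither monotone nor Markov. Then exactly one minimal embedding of $\nu$ stops when $X_t$ reaches a threshold $r(Y_t)$, ties being broken by a single uniform random variable.

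The Root, Rost, Az\'ema--Yor and left-monotone embeddings, the conformal embedding and the inverse first-passage problem correspond to particular pairs $(X,Y)$. The proof treats a barrier solution as a stable matching, in the sense of Gale and Shapley, between paths and points of the state space.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,\mathcal A,\P,(\F_t)_{t\ge0})$ satisfy the usual conditions and let $Y$ be a c\`adl\`ag, quasi-left-continuous strong $\F$-Markov process on a Polish space $E$, with $Y_0\sim\mu$. Examples are Brownian motion in $\R^d$, L\'evy processes and the uniform motion $Y_t=t$. For a probability measure $\nu$ on $E$, the Skorokhod Embedding Problem asks for a stopping time $\tau$ with
\begin{equation}\tag{$\SEP(\mu,\nu)$}
\tau<\infty\quad\text{and}\quad Y_\tau\sim\nu .
\end{equation}
Stopping times may use independent randomization (Section \ref{ssec:rst}), and we identify those that agree a.s. A solution $\tau$ is \emph{minimal} if no other solution satisfies $\sigma\le\tau$.

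\subsection*{Main Result}

Many of the classical solutions for linear Brownian motion $B$ have the form
\begin{equation}\label{eq:classical}
\tau=\inf\{t\ge0: X_t\ge r(B_t)\}.
\end{equation}
The process $X$ fixes the phase space and the function $r$ is fitted to $\nu$. One has $X_t=t$ for the Root embedding \cite{Ro69}, $X_t=-t$ for the Rost embedding (see \cite{Ob04}), $X_t=\max_{s\le t}B_s$ for the Az\'ema--Yor embedding \cite{AzYo79} and $X_t=-B_0$ for the left-monotone embedding \cite{BeHeTo17}. For increasing $X$, Br\"uckerhoff and Huesmann \cite{BrHu21} use shadows to decide whether a \emph{given} solution has the form \eqref{eq:classical}. We ask for which $X$ such a solution \emph{exists}. The answer is that $X$ needs no structure beyond semicontinuity, and that $B$ can be replaced by $Y$.

A general $X$ may have ties; it could even be constant. To break them we fix a random variable $Z$, uniform on $[0,1)$ and independent of $\mathcal A$. We write $(x,u)\succeq(x',u')$ if $x>x'$, or if $x=x'$ and $u\ge u'$.

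\begin{definition}\label{def:intro}
\begin{itemize}
\item[(i)] A score is a real-valued $\F$-optional process $X$ such that $\limsup_nX_{\sigma_n}\le X_\sigma$ a.s.\ whenever $\sigma_n,\sigma$ are finite $\F$-stopping times with $\sigma_n\to\sigma$ a.s.
\item[(ii)] A barrier is a pair of Borel functions $r:E\to[-\infty,\infty]$ and $z:E\to\R$. Its hitting time over a Borel set $D\subset E$ is
\[
H_D^{r,z}:=\inf\{t\ge0: Y_t\in D,\ (X_t,Z)\succeq(r(Y_t),z(Y_t))\}.
\]
\item[(iii)] A solution $\tau$ of $\SEP(\mu,\nu)$ is a barrier solution for $X$ if there is a barrier such that a.s.\ $\tau=H_E^{r,z}$ and $X_\tau\ge r(Y_\tau)$, and for every Borel set $D$
\begin{equation}\label{eq:local}
\tau=H_D^{r,z}\quad\text{a.s.\ on }\{Y_\tau\in D\}.
\end{equation}
\end{itemize}
\end{definition}

Adapted processes that are continuous, or right-continuous and increasing, or c\`adl\`ag and quasi-left-continuous, are all scores. The last two requirements in (iii) are automatic when the infimum defining $H_E^{r,z}$ is attained. They replace the closedness of the barrier, which is not available in this generality.

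\begin{theorem}\label{thm:main}
Assume that there are a solution $\rho$ of $\SEP(\mu,\nu)$ and a Borel function $f:E\to(0,1]$ with
\begin{equation}\label{eq:H}\tag{H}
\E\int_0^\rho f(Y_t)\de t<\infty .
\end{equation}
Then for every score $X$ there is exactly one minimal barrier solution $\tau$. It satisfies $\tau\le\tau'$ for every barrier solution $\tau'$ for $X$, and it minimizes $\E\int_0^\sigma f(Y_t)\de t$ among all solutions $\sigma$ of $\SEP(\mu,\nu)$.
\end{theorem}

Condition \eqref{eq:H} holds if some solution has finite mean. If $Y$ is transient, as is Brownian motion in dimension $d\ge3$, it says only that $\SEP(\mu,\nu)$ is solvable. Section \ref{sec:examples} shows that the theorem becomes false if \eqref{eq:H}, the semicontinuity of $X$ or the Markov property of $Y$ is omitted. On the line we obtain the following.

\begin{corollary}\label{cor:BM}
Let $Y=B$ be a linear Brownian motion and let $\mu,\nu$ have finite first moments, with $\mu$ smaller than $\nu$ in convex order. For every score there is exactly one barrier solution $\tau$ such that $(B_{t\wedge\tau})_{t\ge0}$ is uniformly integrable.
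\end{corollary}

\subsection*{Non-Randomized Embeddings}

The variable $Z$ is not needed if the value of the score carries information of its own.

\begin{corollary}\label{cor:pure}
Assume \eqref{eq:H} and $\mu\perp\nu$. Let $X=\max_{i\le n}X^i$, where each $X^i$ is continuous and adapted, and for every $s>0$ the conditional law of $X^i_s$ given $(Y_u,X^i_u-X^i_s)_{u\ge s}$ is a.s.\ atomless. Then exactly one minimal solution of $\SEP(\mu,\nu)$ has the form
\[
\tau=\min\{t\ge0:X_t\ge r(Y_t)\}
\]
with a Borel function $r:E\to[-\infty,\infty]$.
\end{corollary}

For instance, let $Y=B$ be a Brownian motion in $\R^d$ started at $0$, and let $\nu$ satisfy \eqref{eq:H} and $\nu(\{0\})=0$. We may take $X_t=\int_0^tB^1_s\de s$, or L\'evy's area if $d=2$. These scores are not monotone, and they give embeddings in the natural filtration of $B$. We may also take $X=W$ or $X=|W|$ for an independent linear Brownian motion $W$. In the second case $(B,W)$ is stopped on leaving the set $\{(y,w):|w|<r(y)\}$. For $d=1$ this is the shape of Gross's conformal embedding \cite{Gr19}. Finally, for $Y_t=t$ the theorem concerns the inverse first-passage problem for $X$.

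\subsection*{Another Perspective: Stable Matchings}

Think of the paths as students and of the points of $E$ as colleges with capacity $\nu$. A path prefers the points that it visits earlier. A point prefers the visits with higher score. A solution of $\SEP(\mu,\nu)$ is a perfect matching. It is \emph{stable} in the sense of Gale and Shapley \cite{GaSh62} if no point turns away a visit while accepting one with lower score.

\begin{proposition}\label{prop:stable}
For a solution $\tau$ of $\SEP(\mu,\nu)$ and a score $X$, statements (i) and (ii) are equivalent, and both hold for barrier solutions.
\begin{itemize}
\item[(i)] There are no $l\in\R$ and stopping time $\sigma$ with $\sigma<\tau$ and $X_\sigma>l$ on $\{\sigma<\infty\}$ and
\[
0\ne\Law(Y_\sigma;\sigma<\infty)\le\Law(Y_\tau;X_\tau<l).
\]
\item[(ii)] There is a Borel function $r:E\to[-\infty,\infty]$ such that a.s.
\begin{equation}\label{eq:stable}
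X_t\le r(Y_t)\ \text{ for all }t<\tau\qquad\text{and}\qquad X_\tau\ge r(Y_\tau).
\end{equation}
\end{itemize}
\end{proposition}

This explains why $X$ can be arbitrary. In a finite market stable matchings exist for all preferences, and the Markov property will ensure that no capacity stays unused. The difficulty is the passage to the continuum. Stability is not a convex condition and approximate thresholds may oscillate, so weak compactness does not suffice. We instead select approximate matchings that form a Cauchy sequence.

\section{Related Literature}

The survey \cite{Ob04} describes the classical embeddings, most of which come with an existence proof of their own. Beiglb\"ock, Cox and Huesmann \cite{BeCoHu17} derive many of them as optimizers, by exchanging the futures of two paths that are at the same position. This yields a barrier when the exchange has a definite effect on a suitable cost. For a general score no such cost is at hand (see Example \ref{ex:cost}). Further families of barrier solutions come from additive functionals \cite{GaObZo21}, from shadow couplings \cite{BeJu21}, where the score is a function of the starting point and of a uniform variable, and from the concatenation method of \cite{BrHu21}. The scores in these three families are monotone.

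For transient Markov processes, Rost characterized the embeddable laws \cite{Ro71} and constructed, for $X_t=t$, a randomized solution that lies between two barrier hitting times \cite{Ro76}. Gassiat, Oberhauser and Zou \cite{GaObZo21} obtain a true hitting time under duality and absolute continuity assumptions. They also treat increasing scores $\int_0^ta(Y_s)\de s$, and they name more general functionals as a subject for further research.

Oscillating scores have appeared in two separate problems. Gross \cite{Gr19} and Boudabra and Markowsky \cite{BoMa20} use conformal maps to build planar domains that correspond to $X=|W|$ and $X=-W$. The inverse first-passage problem was solved by Anulova \cite{An80} for reflected Brownian motion, and by Klump and Savov \cite{KlSa23} for right-continuous, quasi-left-continuous processes under conditions that exclude ties. Many of the works above give formulas for the barrier, or its regularity, or optimality. Theorem \ref{thm:main} makes no claim of this kind.

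Several ideas in our proof are borrowed. Uniqueness rests on the argument of Loynes \cite{Lo70}; see \cite{Gra23} for general phase spaces. The description of stable matchings by thresholds is that of Azevedo and Leshno \cite{AzLe16}, and filling the vacancies of an envy-free matching is a device from finite markets \cite{WuRo18}. Kellerer's duality theorem \cite{Ke84} is used in the spirit of \cite{BeCoHu17}. Our shift of $Z$ resembles Chacon's ``shaking'' of a barrier (see \cite{GaObZo21}). Stable allocations of stationary random measures have been applied to a different embedding problem, that of unbiased shifts \cite{LaMoTh14}.

\section{Preliminary Results}

\subsection{Notation}
We write $\Law(\xi;G)=\P[\xi\in\cdot\,,G]$, and $\|\lambda-\lambda'\|=\sup_D(\lambda(D)-\lambda'(D))$ for probability measures. The strong Markov property means that there is a Borel family $(\P_y)_{y\in E}$ of laws on c\`adl\`ag paths, with $\P_y$ starting at $y$, such that $Y_{\sigma+\cdot}$ has conditional law $\P_{Y_\sigma}$ given $\F_\sigma$ on $\{\sigma<\infty\}$.

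\subsection{Randomization}\label{ssec:rst}
We work on $\Omega\times[0,1)^I$, where $I$ is uncountable, with the product of $\P$ and Lebesgue measures. We add all coordinates to $\F_0$ and take the usual augmentation. From now on stopping times and optional sets refer to this filtration. One of the coordinates is $Z$. Countably many random variables depend a.s.\ on only countably many coordinates. So at each stage of a construction there is a \emph{fresh} uniform variable, independent of $\mathcal A$, of $Z$ and of the objects at hand. The map $\theta_s$ that replaces $Z$ by $Z+s$ modulo $1$ preserves the measure, the filtration, $X$ and $Y$.

After modification on a null set, a stopping time becomes an $\F$-stopping time when the new coordinates are frozen. By Fubini's theorem the strong Markov property, quasi-left-continuity and Definition \ref{def:intro}(i) therefore carry over. In particular, if stopping times $\sigma_n$ converge a.s.\ to $\sigma$, then
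\begin{equation}\label{eq:cont}
Y_{\sigma_n}\to Y_\sigma\quad\text{and}\quad\limsup_nX_{\sigma_n}\le X_\sigma\qquad\text{a.s.\ on }\{\sigma<\infty\}.
\end{equation}
For the first claim, note that the times $\inf_{n\ge m}\sigma_n$ increase to $\sigma$. Where $\sigma_n<\sigma$ infinitely often they stay strictly below $\sigma$, so $Y$ does not jump at $\sigma$. Elsewhere right-continuity applies.

\subsection{Limits and Minima}

\begin{lemma}\label{lem:lusin}
\begin{itemize}
\item[(i)] Let $\xi_k\to\xi$ in probability be $E$-valued, and let $\lambda$ be a finite measure with $\limsup_k\P[\xi_k\in D]\le\lambda(D)$ for all Borel $D$. Then $h(\xi_k)\to h(\xi)$ in probability for every Borel $h:E\to\R$.
\item[(ii)] Let $\pi_k\to\pi$ weakly be probability measures on $E\times[0,1]$ with first marginal $\nu$. If $F=\{(y,x):g(y)\le x\le h(y)\}$ with Borel $g,h:E\to\R$, then $\limsup_k\pi_k(F)\le\pi(F)$.
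\end{itemize}
\end{lemma}

\begin{proof}
By Lusin's theorem the functions are continuous on a compact set whose complement has arbitrarily small measure under $\lambda+\Law(\xi)$, respectively $\nu$. This gives (i), and with the portmanteau theorem also (ii).
\end{proof}

The next lemma is Loynes' argument with an error term.

\begin{lemma}\label{lem:loynes}
Let $\tau,\sigma$ be finite stopping times and $D$ a Borel set. Then
\begin{align*}
\|\Law(Y_{\tau\wedge\sigma})-\nu\|\le{}&\|\Law(Y_\tau)-\nu\|+\|\Law(Y_\sigma)-\nu\|\\
&+\P[\tau<\sigma,Y_\tau\in D]+\P[\sigma<\tau,Y_\sigma\notin D].
\end{align*}
\end{lemma}

\begin{proof}
Let $C$ be a Borel set. Outside the two displayed events, $Y_{\tau\wedge\sigma}\in C$ implies $Y_\sigma\in C\cap D$ or $Y_\tau\in C\setminus D$.
\end{proof}

\subsection{Negligible Sets}
Let $\lambda$ be a finite measure on $E$. We call an optional set $O$ \emph{$\lambda$-negligible} if there is a Borel set $N$ with $\lambda(N)=0$ such that a.s.\ $Y_t\in N$ for all $t$ with $(\omega,t)\in O$.

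We use the following consequence of Kellerer's duality theorem for Suslin functions \cite[Sections 2 and 3]{Ke84}. Let $S_1,S_2$ be Polish spaces with finite measures $\lambda_1,\lambda_2$, and let $K\subset S_1\times S_2$ be analytic. Then either $K\subset(N_1\times S_2)\cup(S_1\times N_2)$ for some $\lambda_i$-null sets $N_i$, or $K$ carries a nonzero measure whose marginals are at most $\lambda_1$ and $\lambda_2$.

\begin{lemma}\label{lem:section}
If an optional set $O$ is not $\lambda$-negligible, there is a stopping time $\sigma$ with $(\omega,\sigma(\omega))\in O$ a.s.\ on $\{\sigma<\infty\}$ and $0\ne\Law(Y_\sigma;\sigma<\infty)\le\lambda$.
\end{lemma}

\begin{proof}
Both $O$ and $Y$ are measurable for the product of a countably generated $\sigma$-algebra with $\mathcal B([0,\infty))$. Hence there are a real random variable $\xi$, a Borel set $O'$ and a Borel map $\psi$ with $O=\{(\omega,t):(\xi(\omega),t)\in O'\}$ and $Y_t=\psi(\xi,t)$. Apply Kellerer's theorem to $\Law(\xi)$, $\lambda$ and
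\[
K=\{(u,\psi(u,t)):(u,t)\in O'\}.
\]
The first alternative would make $O$ negligible, so the second holds. By von Neumann's selection theorem the measure on $K$ lifts to $O'$. Disintegrating the lift with respect to $\Law(\xi)$ gives a nonzero random measure $\Lambda$ on $[0,\infty)$ which is carried by $O$ and satisfies
\[
\E\int\1_D(Y_t)\,\Lambda(\mathrm dt)\le\lambda(D)\quad\text{for all Borel }D.
\]
The dual optional projection preserves expected integrals of optional processes. It therefore preserves these properties, and we may assume that $t\mapsto\Lambda[0,t]$ is adapted. With a fresh uniform $U$ put $\sigma=\inf\{t:\Lambda[0,t]>U\}$. Given $(\xi,\Lambda)$, its distribution function is $\Lambda[0,t]\wedge1$. So its conditional law on $[0,\infty)$ is at most $\Lambda$, and is nonzero whenever $\Lambda$ is.
\end{proof}

\section{Proof of the Main Result}

The proof has three stages. Subsection \ref{ssec:approx} constructs approximate solutions, in which each threshold is known only up to a small band. Subsection \ref{ssec:compare} shows that suitably chosen approximate solutions are close to each other. Subsection \ref{ssec:limit} passes to the limit.

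Composing $X$ with an increasing homeomorphism, we assume that it takes values in $(0,1)$. Put
\[
A_t:=\int_0^tf(Y_s)\de s,\qquad V(\eta):=\inf\{\E A_\sigma:\sigma<\infty,\ \|\Law(Y_\sigma)-\nu\|\le\eta\}.
\]
As $\eta\downarrow0$, $V(\eta)$ increases to a limit $V$. We have $V\le\E A_\sigma$ for every solution $\sigma$, so $V<\infty$ by \eqref{eq:H}.

\subsection{Approximate Solutions}\label{ssec:approx}
Let $\eps\in(0,1)$ and let $\Gamma$ be a finite set of Borel functions $E\to[0,1]$. We write $\Gamma(y)=\{g(y):g\in\Gamma\}$.

\begin{definition}
An $(\eps,\Gamma)$-solution consists of a finite stopping time $\tau$, an event $G$ and Borel functions $a,b:E\to[0,1]$ and $z:E\to[-1,1]$ with the following properties.
\begin{itemize}
\item[(A0)] $a\le b\le a+\eps$, $z=-1$ on $\{a<b\}$, and $[a(y),b(y))\cap\Gamma(y)=\emptyset$ for all $y$.
\item[(A1)] $\|\Law(Y_\tau)-\nu\|\le\eps$, $\E A_\tau\le V+\eps$ and $\P[G]\ge1-\eps$.
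\item[(A2)] Almost surely $(X_t,Z)\prec(b(Y_t),z(Y_t)+\eps)$ for all $t<\tau$.
\item[(A3)] $X_\tau\ge a(Y_\tau)$ a.s.\ on $G$, and $H_D^{a,z}\le\tau$ a.s.\ on $G\cap\{Y_\tau\in D\}$ for every Borel $D$.
\item[(A4)] If $\sigma_k$ are finite stopping times with $\|\Law(Y_{\sigma_k})-\nu\|\to0$, and $\delta_k\downarrow0$, then
\[
\limsup_k\P\big[\sigma_k<\tau,\ a(Y_{\sigma_k})<b(Y_{\sigma_k})\le X_{\sigma_k}+\delta_k\big]\le\eps .
\]
\end{itemize}
\end{definition}

A point with $a<b$ stops every visit with score at least $b$, and may stop those with score in $[a,b)$. A point with $a=b$ has an exact threshold and breaks ties by $Z$, with precision $\eps$. Property (A4) controls the visits with score just below $b$.

\begin{lemma}\label{lem:approx}
For all $(\eps,\Gamma)$ there are $(\tau,G,a,b,z)$ satisfying {\rm(A0)--(A3)} and $\|\Law(Y_\tau)-\nu\|\le\eps/2$.
\end{lemma}

\begin{proof}
\texttt{STEP 1:} \emph{Ranks.} Choose Borel functions $1=g_0>g_1>\dots>g_K=0$ with $\Delta_k:=g_{k-1}-g_k\le\eps$ and $\Gamma(y)\subset\{g_0(y),\dots,g_K(y)\}$. Fix an integer $M\ge1/\eps$. For each $y$ we partition $[0,1)^2$ into the following cells, where $1\le k\le K$:
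\begin{align*}
\text{cell }(2k,j)&:\quad[g_k+2^{-j-1}\Delta_k,\ g_k+2^{-j}\Delta_k)\times[0,1),&&j\ge0,\\
\text{cell }(2k+1,j)&:\quad\{g_k\}\times[1-\tfrac{j+1}M,\ 1-\tfrac jM),&&0\le j<M.
\end{align*}
Order the set $J$ of indices lexicographically. It is countable and well-ordered and has a largest element. Cells with smaller index are larger for $\succeq$. Let $L_t\in J$ be the index of the cell at $Y_t$ that contains $(X_t,Z)$. The process $L$ is optional.

A Borel map $c:E\to J$ determines functions $a,b,z$ satisfying (A0). Namely, $a(y)$ and $b(y)$ are the endpoints of the first factor of the cell $c(y)$. We put $z(y)=-1$ for cells of the first kind and $z(y)=1-\frac{j+1}M$ for cells of the second kind. Then $L_t\le c(Y_t)$ is equivalent to $(X_t,Z)\succeq(a(Y_t),z(Y_t))$, and $L_t\ge c(Y_t)$ implies the inequality in (A2).

Choose a finite stopping time $\varrho$ with $\|\Law(Y_\varrho)-\nu\|\le\eps/4$ and $\E A_\varrho\le V+\eps$. Then choose $\alpha>0$ with $\E e^{-\alpha\varrho}\ge1-\eps/4$. For any stopping time $\sigma$ put
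\[
\nu_\sigma:=\E[e^{-\alpha\sigma};\,\sigma<\infty,\ Y_\sigma\in\cdot\,].
\]
Call a pair $(\tau,c)$, with $\tau$ possibly infinite, \emph{admissible} if
\begin{itemize}
\item[(a)] $\nu_\tau\le\nu_\varrho$;
\item[(b)] a.s.\ $L_t\ge c(Y_t)$ for all $t<\tau$;
\item[(c)] (A3) holds with $G=\{\tau<\infty\}$.
\end{itemize}
The pair $(\infty,\min J)$ is admissible. Property (c) persists when $c$ is increased. We say that an admissible pair $(\tau',c')$ \emph{extends} $(\tau,c)$ if $\tau'\le\tau$ and $c'\ge c$.

\texttt{STEP 2:} \emph{A maximal pair.} Choose admissible pairs $(\tau_n,c_n)$, each extending the previous one, such that $\E e^{-\alpha\tau_{n+1}}$ is within $1/n$ of its supremum over all extensions of $(\tau_n,c_n)$. Let $\tau=\inf_n\tau_n$ and $c=\sup_nc_n$.

Property (a) passes to the limit by right-continuity of $Y$, and (b) is clear. For (c), note that each $(\tau_n,c)$ satisfies it, and that for $T<\infty$ and Borel $D$
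\[
\limsup_n\P[\tau<T,\ Y_{\tau_n\wedge T}\in D]\le e^{\alpha T}\nu_\varrho(D).
\]
Apply Lemma \ref{lem:lusin}(i) conditionally on $\{\tau<T\}$. On this event we get $a(Y_{\tau_n})\to a(Y_\tau)$ and $\1_D(Y_{\tau_n})\to\1_D(Y_\tau)$ a.s.\ along a subsequence. With \eqref{eq:cont} this gives (c). So $(\tau,c)$ is admissible. Any extension $(\tau',c')$ of it extends every $(\tau_n,c_n)$, and hence $\tau'=\tau$.

\texttt{STEP 3:} \emph{Points with free capacity are not visited before $\tau$.} Let $\lambda=\nu_\varrho-\nu_\tau$. We claim that all the sets $O_\beta=\{(\omega,t):t<\tau,\ L_t=\beta\}$ are $\lambda$-negligible. If not, let $\beta$ be the least index for which this fails. There is a $\lambda$-null Borel set $N$ such that a.s.\ $L_t\ge\beta$ whenever $t<\tau$ and $Y_t\notin N$. Put $c'=c\vee\beta$ outside $N$ and $c'=c$ on $N$, and let $\sigma$ be given by Lemma \ref{lem:section} for $O_\beta$.

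The pair $(\tau\wedge\sigma,c')$ satisfies (a) because $\nu_{\tau\wedge\sigma}\le\nu_\tau+\lambda$. It satisfies (b) by the choice of $N$. It satisfies (c) because a.s.\ on $\{\sigma<\infty\}$ we have $Y_\sigma\notin N$, so $L_\sigma=\beta\le c'(Y_\sigma)$. Since $\P[\sigma<\tau]>0$, this contradicts Step 2.

As $J$ is countable, the claim yields a Borel set $C$ that carries $\lambda$ and whose entrance time $T_C=\inf\{t\ge0:Y_t\in C\}$ satisfies $T_C\ge\tau$ a.s.

\texttt{STEP 4:} \emph{There is no free capacity.} This is the classical domination principle. The function $\varphi(y)=\E_ye^{-\alpha T_C}$ is universally measurable and equals $1$ on $C$. The first entrance into $C$ from time $\tau$ on occurs at $T_C$, and the first entrance from time $\varrho$ on occurs no earlier than $T_C$. By the strong Markov property,
\[
\int\varphi\de\nu_\tau=\E e^{-\alpha T_C}\ge\int\varphi\de\nu_\varrho .
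\]
Hence $\lambda(E)=\int\varphi\de\lambda\le0$, that is, $\nu_\tau=\nu_\varrho$.

\texttt{STEP 5:} \emph{Truncation.} Let $S$ be a fresh exponential variable with rate $\alpha$. Put $\tau_0=\tau\wedge S$ and $G=\{\tau<S\}$. Then (A2) and (A3) hold for $\tau_0$. The measure $\Law(Y_{\tau_0};G)=\nu_\varrho$ has mass at least $1-\eps/4$ and is dominated by $\Law(Y_\varrho)$. So $\P[G]\ge1-\eps$ and $\|\Law(Y_{\tau_0})-\nu\|\le\eps/2$. With the bounded function $u(y)=\E_y\int_0^\infty e^{-\alpha t}f(Y_t)\de t$ we finally get
\[
\E A_{\tau_0}=\E\int_0^\tau e^{-\alpha t}f(Y_t)\de t=\int u\de(\mu-\nu_\tau)=\E\int_0^\varrho e^{-\alpha t}f(Y_t)\de t\le V+\eps.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:approx}
For all $(\eps,\Gamma)$ there is an $(\eps,\Gamma)$-solution.
\end{proposition}

\begin{proof}
Take $(\tau_0,G,a,b,z)$ from Lemma \ref{lem:approx}. We achieve (A4) by stopping some paths slightly earlier.

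\texttt{STEP 1:} Let $\sigma_k,\delta_k$ be as in (A4), and let $F_k$ be the event in (A4) for $\tau=\tau_0$. We claim that
\begin{equation}\label{eq:late}
(\tau_0-\sigma_k)\1_{F_k}\to0\quad\text{in probability.}
\end{equation}
Let $K\subset\{a<b\}$ be a compact set on which $b$ is continuous. Let $\rho_k=\sigma_k$ on $F_k\cap\{Y_{\sigma_k}\in K\}$ and $\rho_k=\tau_0$ elsewhere, and put $T=\liminf_k\rho_k$. If $k_m$ grows fast enough, the stopping times $T_m=\min_{m\le k\le k_m}\rho_k$ converge a.s.\ to $T$.

On $\{T<\tau_0\}$ we have $Y_{T_m}\in K$ and $X_{T_m}\ge b(Y_{T_m})-\delta_m$ for large $m$. By \eqref{eq:cont}, $Y_T\in K$ and $X_T\ge b(Y_T)$ a.s.\ on this event. This is excluded by (A2), since $z=-1$ on $K$. Thus $\rho_k\to\tau_0$ a.s. Moreover, $\limsup_k\P[F_k,Y_{\sigma_k}\notin K]\le\nu(\{a<b\}\setminus K)$, which Lusin's theorem makes arbitrarily small. This proves \eqref{eq:late}.

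\texttt{STEP 2:} Suppose that we have a stopping time $\tau_j\le\tau_0$ with
\begin{equation}\label{eq:induct}
\begin{gathered}
a(Y_{\tau_j})<b(Y_{\tau_j})\ \text{ and }\ X_{\tau_j}\ge a(Y_{\tau_j})\quad\text{on }\{\tau_j<\tau_0\},\\
\P[\tau_j<\tau_0]\ge j\eps/2,\qquad\|\Law(Y_{\tau_j})-\Law(Y_{\tau_0})\|\le j\eps^2/4 .
\end{gathered}
\end{equation}
This holds for $j=0$. Assume that $\tau_j$ violates (A4) for some $\sigma_k,\delta_k$. Put
\[
F_k'=F_k\cap\{\sigma_k<\tau_j\}\cap\{X_{\sigma_k}\ge a(Y_{\sigma_k})\}.
\]
On $F_k$ the last condition can fail only if $0<(b-a)(Y_{\sigma_k})<\delta_k$, and the probability of this tends to zero. So after passing to a subsequence we have $\P[F_k']\ge\eps$.

Let $\hat\sigma_k=\sigma_k$ on $F_k'$ and $\hat\sigma_k=\tau_j$ elsewhere. These are stopping times. By \eqref{eq:late}, $\hat\sigma_k\to\tau_j$ in probability and $\P[F_k',\tau_j<\tau_0]\to0$. Discarding finitely many $k$, we get $\P[\hat\sigma_k<\tau_0]\ge(j+1)\eps/2$.

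We have $\Law(Y_{\hat\sigma_k})\le\Law(Y_{\sigma_k})+\Law(Y_{\tau_j})$. Hence \eqref{eq:cont} and Lemma \ref{lem:lusin}(i) give $\E h(Y_{\hat\sigma_k})\to\E h(Y_{\tau_j})$ for all bounded Borel $h$. This is weak convergence of densities in $L^1$ of a common dominating measure. By Mazur's lemma some finite convex combination $\sum_kp_k\Law(Y_{\hat\sigma_k})$ is within $\eps^2/4$ of $\Law(Y_{\tau_j})$. Take a fresh random index $\kappa$ with law $(p_k)$. Then $\tau_{j+1}=\hat\sigma_\kappa$ satisfies \eqref{eq:induct} for $j+1$.

Since \eqref{eq:induct} forces $j\le2/\eps$, the procedure ends with a $\tau_j$ that satisfies (A4). Properties (A1)--(A3) for $\tau_j$ follow from those of $\tau_0$ and from \eqref{eq:induct}.
\end{proof}

\subsection{Comparison of Approximate Solutions}\label{ssec:compare}

Lemma \ref{lem:loynes} applies to two approximate solutions if at most points one of them stops every visit that the other may stop. This can fail where their bands overlap. To avoid overlaps we first record where the thresholds of very fine solutions lie, and only then choose the bands.

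Let $\mathcal K(\eps,\Gamma)$ be the weak closure of the set of measures $(\mathrm{id},a)_\#\nu$, where $a$ comes from an $(\eps,\Gamma)$-solution. It is a nonempty closed subset of the compact metrizable space of probability measures on $E\times[0,1]$ with first marginal $\nu$. It shrinks when $\eps$ decreases or $\Gamma$ grows. By the finite intersection property we can fix
\[
\pi\in\bigcap_{(\eps,\Gamma)}\mathcal K(\eps,\Gamma).
\]
Write $\pi(\mathrm dy,\mathrm dx)=\nu(\mathrm dy)\pi_y(\mathrm dx)$. Let $q_0(y)=\min\operatorname{supp}\pi_y$, and let $q_u(y)=\min\{x:\pi_y[0,x]\ge u\}$ for $u\in(0,1]$. With $M=\lceil1/\eps\rceil$ put
\[
\Gamma_\eps:=\{q_{i/M}:0\le i\le M\}.
\]
An interval that avoids $\Gamma_\eps(y)$ has $\pi_y$-measure at most $\eps$. Finally, set $w(\eps):=2(V+\eps-V(8\sqrt\eps))$. This tends to $0$ with $\eps$.

\begin{proposition}\label{prop:compare}
Let $(\tau,G,a,b,z)$ be an $(\eps,\Gamma_\eps)$-solution and let $\eps'\in(0,1)$. There are an $(\eps',\Gamma_{\eps'})$-solution $(\tau',G',a',b',z')$, with $(\mathrm{id},a')_\#\nu$ as close to $\pi$ as we wish, and $s\in[0,\sqrt\eps]$ such that
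\[
\E|A_\tau-A_{\tau'\circ\theta_s}|\le w(\eps).
\]
\end{proposition}

\begin{proof}
Let $\eps_k\downarrow0$ with $\eps_k\le\eps\wedge\eps'$. By the choice of $\pi$ there are $(\eps_k,\Gamma_{\eps'}\cup\{a,b\})$-solutions $(\tau_k,G_k,a_k,b_k,z_k)$ with $(\mathrm{id},a_k)_\#\nu\to\pi$. We show that all of them with large $k$ have the required property.

For fixed $\delta>0$, Lemma \ref{lem:lusin}(ii) and (A0) give
\[
\limsup_k\nu(a\le a_k\le b-\delta)\le\int\pi_y\big([a(y),b(y))\big)\,\nu(\mathrm dy)\le\eps .
\]
A diagonal argument now gives $\delta_k\downarrow0$, and averaging over $[0,\sqrt\eps]$ gives $s_k\in[0,\sqrt\eps]$, such that
\begin{equation}\label{eq:small}
\limsup_k\nu(a\le a_k\le b-\delta_k)\le\eps,\qquad\nu(|z_k-s_k-z|\le\eps)\le2\sqrt\eps .
\end{equation}
Let $\sigma_k=\tau_k\circ\theta_{s_k}$ and $\Omega_k=G\cap\theta_{s_k}^{-1}(G_k)\cap\{Z+s_k<1\}$. Then $\P[\Omega_k^c]\le\eps+\eps_k+\sqrt\eps$. On $\Omega_k$ the time $\sigma_k$ has the properties (A2) and (A3) of $\tau_k$, with $Z+s_k$ in place of $Z$.

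We partition $E$ into the three sets
\begin{align*}
D_k&=\{a_k<a\}\cup\{a_k=a=b,\ z_k-s_k<z-\eps\},\\
D_k'&=\{a_k>b\}\cup\{a_k=b>a\}\cup\{a_k=a=b,\ z_k-s_k>z+\eps\},\\
Q_k&=\{a\le a_k<b\}\cup\{a_k=a=b,\ |z_k-s_k-z|\le\eps\}.
\end{align*}
By (A0) we have $a\notin[a_k,b_k)$. So $a_k<a$ implies that $b_k<a$, or that $b_k=a$ and $z_k=-1$. Also, $a_k=a$ implies $b_k=a$. Recall too that $z=-1$ where $a<b$. For all $x\in\R$ and $u\ge0$ we obtain
\begin{align*}
&\text{on }D_k:&(x,u)\succeq(a,z)\ &\Longrightarrow\ (x,u+s_k)\succeq(b_k,z_k+\eps_k),\\
&\text{on }D_k':&(x,u+s_k)\succeq(a_k,z_k)\ &\Longrightarrow\ (x,u)\succeq(b,z+\eps).
\end{align*}
The first implication, (A2) for $\sigma_k$ and (A3) for $\tau$ give $\sigma_k\le H^{a,z}_{D_k}\le\tau$ a.s.\ on $\Omega_k\cap\{Y_\tau\in D_k\}$. In the same way the second gives $\tau\le\sigma_k$ a.s.\ on $\Omega_k\cap\{Y_{\sigma_k}\in D_k'\}$.

It remains to consider $\Omega_k\cap\{\sigma_k<\tau,\ Y_{\sigma_k}\in Q_k\}$. On this event either $Y_{\sigma_k}$ lies in one of the two sets in \eqref{eq:small}, or it lies in $\{a<b<a_k+\delta_k\}$. In the second case the event in (A4) occurs, because $X_{\sigma_k}\ge a_k(Y_{\sigma_k})$. Since $\|\Law(Y_{\sigma_k})-\nu\|\le\eps_k$, we conclude that
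\[
\limsup_k\big(\P[\tau<\sigma_k,Y_\tau\in D_k]+\P[\sigma_k<\tau,Y_{\sigma_k}\notin D_k]\big)\le3\eps+3\sqrt\eps .
\]
By Lemma \ref{lem:loynes}, $\|\Law(Y_{\tau\wedge\sigma_k})-\nu\|\le8\sqrt\eps$ for large $k$. For these $k$,
\[
\E|A_\tau-A_{\sigma_k}|=\E A_\tau+\E A_{\sigma_k}-2\E A_{\tau\wedge\sigma_k}\le2(V+\eps)-2V(8\sqrt\eps).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:limit}

\texttt{STEP 1:} \emph{The limit is a minimal solution.} Choose $\eps_n$ with $\sum_n(\sqrt{\eps_n}+w(\eps_n))<1/2$. Propositions \ref{prop:approx} and \ref{prop:compare} give $(\eps_n,\Gamma_{\eps_n})$-solutions $(\tau_n,G_n,a_n,b_n,z_n)$ and $s_n\in[0,\sqrt{\eps_n}]$ with
\[
\E|A_{\tau_n}-A_{\tau_{n+1}\circ\theta_{s_n}}|\le w(\eps_n),\qquad(\mathrm{id},a_n)_\#\nu\to\pi .
\]
Put $t_n=\sum_{k\ge n}s_k$ and $\sigma_n=\tau_n\circ\theta_{-t_n}$. Then $\E|A_{\sigma_n}-A_{\sigma_{n+1}}|\le w(\eps_n)$, so $A_{\sigma_n}$ converges a.s.\ and in $L^1$. As $A$ is continuous and strictly increasing, $\sigma_n$ converges a.s.\ to a stopping time $\tau\in[0,\infty]$ with $\E A_\tau\le V$.

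To see that $\tau$ is finite, let $g(y)=\E_yA_1>0$. On $\{\tau=\infty\}$ we have $A_\infty<\infty$, and hence $A_{\sigma_n+1}-A_{\sigma_n}\to0$. These increments are at most $1$, so the strong Markov property gives
\[
\limsup_n\E[g(Y_{\sigma_n});\sigma_n>t]=\limsup_n\E[A_{\sigma_n+1}-A_{\sigma_n};\sigma_n>t]\le\P[t\le\tau<\infty].
\]
Therefore $\P[\tau=\infty]\le\nu(g<\eta)+\eta^{-1}\P[t\le\tau<\infty]$ for all $t,\eta>0$. Letting $t\to\infty$ and then $\eta\to0$ shows that $\tau<\infty$.

By \eqref{eq:cont} and (A1), $Y_\tau\sim\nu$. Every solution $\sigma$ has $\E A_\sigma\ge V\ge\E A_\tau$. So $\tau$ is a minimizer, and it is minimal because $A$ is strictly increasing.

\texttt{STEP 2:} \emph{The barrier.} By Lemma \ref{lem:lusin}(ii), $\nu(a_n\le q_0-\delta)\to0$ for every $\delta>0$. After passing to a subsequence we have $\liminf_na_n\ge q_0$ $\nu$-a.e. Next, let $C=\{a_n\ge q_0+\delta\text{ for all }n\ge m\}$. The same lemma gives
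\[
\nu(C)\le\int_C\pi_y\big([q_0(y)+\delta,\infty)\big)\,\nu(\mathrm dy).
\]
The integrand is less than $1$, so $\nu(C)=0$. Hence $E_0=\{\liminf_na_n=q_0\}$ has full $\nu$-measure.

Outside $E_0$ put $r=1$ and $z=0$. On $E_0$ put
\[
r=q_0,\qquad z=\liminf_n\zeta_n,\qquad\zeta_n=\begin{cases}-1&\text{if }a_n<r,\\ z_n+t_n&\text{if }a_n=r,\\ 2&\text{if }a_n>r.\end{cases}
\]
Since $q_0\in\Gamma_{\eps_n}$, we have $r\notin[a_n,b_n)$ on $E_0$. On $\{Z\ge t_n\}$ the time $\sigma_n$ satisfies (A2) and (A3) with $z_n+t_n$ in place of $z_n$ and $\theta_{-t_n}^{-1}(G_n)$ in place of $G_n$.

For $u\in\R$ let $h_D(u)$ be defined like $H_D^{r,z}$, with $u$ in place of $Z$. For fixed $\omega\in\Omega$ this is a monotone function of $u$. Since $Z$ is independent of $\mathcal A$ and has no atoms, $h_D$ is a.s.\ continuous at $Z$.

\texttt{STEP 3:} \emph{We have $\tau\le H_E^{r,z}$.} We claim that a.s.
\begin{equation}\label{eq:alive}
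(X_t,Z)\preceq(r(Y_t),z(Y_t))\quad\text{for all }t<\tau .
\end{equation}
This is clear if $Y_t\notin E_0$. Otherwise evaluate all functions at $Y_t$. For large $n$ we have $t<\sigma_n$ and $Z\ge t_n$, so $(X_t,Z)\prec(b_n,z_n+t_n+\eps_n)$. Thus $X_t\le\liminf_nb_n=r$.

Suppose that $X_t=r$. Then $a_n<r$ is impossible for large $n$, since it implies $b_n<r$, or $b_n=r$ and $z_n=-1$. If $a_n=r$, then $b_n=r$ and so $Z<\zeta_n+\eps_n$. The last inequality also holds if $a_n>r$. Hence $Z\le z$, which proves \eqref{eq:alive}.

By \eqref{eq:alive}, $\tau\le h_E(Z-s)$ for all $s>0$. Letting $s\downarrow0$ gives $\tau\le H_E^{r,z}$.

\texttt{STEP 4:} \emph{We have $X_\tau\ge r(Y_\tau)$, and $H^{r,z}_D\le\tau$ on $\{Y_\tau\in D\}$.} Let $r_m=\inf_{n\ge m}a_n$. By (A3), $\P[X_{\sigma_n}\ge r_m(Y_{\sigma_n})]\to1$ as $n\to\infty$. Lemma \ref{lem:lusin}(i) and \eqref{eq:cont} yield $X_\tau\ge r_m(Y_\tau)$. Letting $m\to\infty$ gives $X_\tau\ge r(Y_\tau)$. In particular, $H_D^{r,z}\le\tau$ a.s.\ on $\{Y_\tau\in D,\ z(Y_\tau)<0\}$.

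Now fix $s\in(0,1)$. The sets
\[
D_m=\{y\in D\cap E_0:\ z(y)\ge0,\ \zeta_n(y)\ge z(y)-s\text{ for all }n\ge m\}
\]
increase to $D\cap E_0\cap\{z\ge0\}$. On $D_m$ and for $n\ge m$ we have $\zeta_n>-1$, hence $a_n\ge r$, and $(x,u)\succeq(a_n,z_n+t_n)$ implies $(x,u+s)\succeq(r,z)$. So (A3) gives $h_D(Z+s)\le\sigma_n$ on $\{Y_{\sigma_n}\in D_m\}$, outside an event of probability at most $\eps_n+t_n$. Lemma \ref{lem:lusin}(i), applied to $\1_{D_m}$, shows that $h_D(Z+s)\le\tau$ a.s.\ on $\{Y_\tau\in D_m\}$. It remains to let $m\to\infty$ and $s\downarrow0$.

Since $H_E^{r,z}\le H_D^{r,z}$, Steps 3 and 4 show that $\tau$ is a barrier solution.

\texttt{STEP 5:} \emph{Uniqueness.} Let $\tau'$ be a barrier solution with barrier $(r',z')$, and let $D=\{(r',z')\preceq(r,z)\}$. By \eqref{eq:local}, $\tau=H_D^{r,z}\ge H_E^{r',z'}=\tau'$ a.s.\ on $\{Y_\tau\in D\}$. Likewise $\tau'\ge\tau$ a.s.\ on $\{Y_{\tau'}\notin D\}$. By Lemma \ref{lem:loynes}, $\tau\wedge\tau'$ solves $\SEP(\mu,\nu)$. As $\tau$ is minimal, $\tau\le\tau'$. If $\tau'$ is minimal too, then $\tau=\tau'$. \qed

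\section{Proofs of the Corollaries and of Proposition \ref{prop:stable}}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
Let $\ell^y$ be the local time of $B$ at $y$. For every solution $\sigma$, Tanaka's formula and Fatou's lemma give
\begin{equation}\label{eq:tanaka}
\E\ell^y_\sigma=\lim_{t\to\infty}\E|B_{\sigma\wedge t}-y|-\E|B_0-y|\ge\int|x-y|\,(\nu-\mu)(\mathrm dx).
\end{equation}
By Scheff\'e's lemma, equality holds if and only if $(B_{\sigma\wedge t})_{t\ge0}$ is uniformly integrable. Solutions with this property exist (see \cite{Ob04}). Take $f(y)=e^{-|y|}$ and recall that $\E\int_0^\sigma f(B_t)\de t=\int f(y)\,\E\ell^y_\sigma\de y$. It follows that \eqref{eq:H} holds and that the uniformly integrable solutions are exactly the minimizers of this functional. In particular they are minimal. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
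Let $\tau$ be the minimal barrier solution. It satisfies \eqref{eq:stable}, and this stays true if we set $r=\infty$ on a $\nu$-null Borel set that carries $\mu$. Then $X_0<r(Y_0)$ a.s. If $X_u=r(Y_u)$ for some $u\in(0,\tau)$, there are an index $i$ and rationals $0<s<t$ with
\[
0=\sup_{v\in[s,t]}\big(X_v^i-r(Y_v)\big)=X_s^i+\sup_{v\in[s,t]}\big(X_v^i-X_s^i-r(Y_v)\big).
\]
The last supremum is a universally measurable function of $(Y_v,X^i_v-X^i_s)_{v\ge s}$. By assumption the equation has probability zero. Hence $\tau=\min\{t\ge0:X_t\ge r(Y_t)\}$. Conversely, any solution of this form is a barrier solution with $z=-1$, which gives uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Barrier solutions satisfy (ii) by definition. Under (ii) the two measures in (i) are carried by $\{r>l\}$ and $\{r<l\}$, so (i) holds.

Assume (i). By Lemma \ref{lem:section}, for each rational $l$ there is a Borel set $N_l$ with $\P[Y_\tau\in N_l,X_\tau<l]=0$ such that a.s.\ $Y_t\in N_l$ whenever $t<\tau$ and $X_t>l$. Put $r(y)=\inf\{l\in\mathbb Q:y\notin N_l\}$. If $X_t>r(Y_t)$, then $Y_t\notin N_l$ for some rational $l<X_t$. If $X_\tau<r(Y_\tau)$, then $Y_\tau\in N_l$ for some rational $l>X_\tau$. This gives \eqref{eq:stable}.
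\end{proof}

\section{Counterexamples}\label{sec:examples}

The first three examples concern the hypotheses of Theorem \ref{thm:main}.

\begin{example}[Condition \eqref{eq:H}]
Let $Y=B$ be a linear Brownian motion started at $0$, and let $X_t=t$. If a barrier solution $\tau$ exists, then $r(y_0)<t_0$ for some $y_0\in\R$ and $t_0>0$. So $\tau$ is at most the first visit to $y_0$ after time $t_0$. The expected time spent in a compact set before this visit is finite. Hence \eqref{eq:H} is necessary here. Every law can be embedded in $B$, but by \eqref{eq:tanaka} the Cauchy law does not satisfy \eqref{eq:H}.
\end{example}

\begin{example}[Semicontinuity]
Let $Y_t=t$, let $\nu$ be uniform on $(0,1)$ and let $U\sim\nu$ be $\F_0$-measurable. Put $X_t=t-U$ for $t<U$ and $X_t=-2$ for $t\ge U$. This process is adapted and c\`adl\`ag. Suppose that a solution $\tau$ satisfies \eqref{eq:stable}, and consider the open set $O=(0,1)\cap\bigcup_{t\ge0}(t,t-r(t))$.

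By \eqref{eq:stable}, $U\in O$ implies $\tau<U$, and $\tau<U$ implies $(\tau,U)\subset O$. If $(p,q)$ were a component of $O$, we would have $p\le\tau<U$ on $\{p<U<q\}$. This is impossible because $\tau$ and $U$ have the same atomless law. So $O$ is empty and $\tau\ge U$, whence $\tau=U$. Then $r\le-2$ a.e.\ on $(0,1)$, although $X_t>-1$ for $t<\tau$. This contradicts \eqref{eq:stable}.
\end{example}

\begin{example}[The Markov property]
Let $\xi$ be $\F_0$-measurable and uniform on $\{1,2\}$. Put $Y_t=t\wedge\xi$, $X_t=\xi$ and $\nu=\frac12(\delta_0+\delta_2)$. A bounded embedding exists. Every embedding stops the paths with $\xi=1$ at time $0$ and lets the others continue. So \eqref{eq:stable} would require $2\le r(0)\le1$.
\end{example}

The last example shows that barrier solutions need not be the optimizers of a continuous cost that is independent of $\nu$.

\begin{example}\label{ex:cost}
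Let $Y_t=t$ and $X_t=\xi(1-t)$, where $\xi$ is $\F_0$-measurable and uniform on $\{-1,1\}$. Let $\nu=\frac12(\delta_s+\delta_t)$ with $s<t$. At time $s$ the barrier solution stops the paths with $\xi=1$ if $s<1$, and those with $\xi=-1$ if $s>1$.

Suppose that for all such $\nu$ it is the unique minimizer of $\E\gamma(\xi,\tau)$, with $\gamma$ continuous. Put $d(t)=\gamma(1,t)-\gamma(-1,t)$. For $s<t$ we get $d(s)<d(t)$ if $s<1$, and $d(s)>d(t)$ if $s>1$. Continuity at $1$ gives the contradiction $d(1)\le d(3)<d(2)\le d(1)$.
\end{example}

\end{document}
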